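\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\lip{\mathrm{Lip}}
\def\MH{\mathrm{MH}}
\def\one{\mathbf{1}}

\begin{document}
\title[Finite Sample Bounds for the Equi-Energy Sampler]{A Short Proof of Finite Sample Bounds for the Equi-Energy Sampler via Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equi-energy sampler is an adaptive Monte Carlo method in which each level draws proposals from the history of the level above. Under a curvature assumption, the main theorem of Pillai and Smith asserts that its kernels converge in the Wasserstein metric and that its time averages concentrate. We give a short proof, based on one positive martingale and one continuity lemma. The bound is slightly sharper and needs no special burn-in schedule. We make explicit one condition on which the original argument also depends, namely that the acceptance probability is continuous almost everywhere, and we show that the theorem is false without it.
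\end{abstract}
\maketitle

\section{Introduction}
Markov chains with local proposals move slowly between the modes of a target distribution. The equi-energy sampler of Kou, Zhou and Wong \cite{KZW} addresses this by running several processes at once, each of which may jump to a point of similar energy already visited by a hotter one. The kernel at each level is therefore random and changes with time. It imitates a `limiting' kernel, in which the history of the hotter process is replaced by its target distribution.

Pillai and Smith \cite{PS} studied the case in which a power of each limiting kernel has positive curvature in the sense of Ollivier \cite{Ol}. Their main result, \cite[Theorem 7]{PS}, gives Wasserstein convergence of the kernels together with a Gaussian bound for averages over runs of any length. This paper gives a simpler proof of that result.

\subsection{Previous Work on Convergence and Concentration}
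A gap in the convergence argument of \cite{KZW} was pointed out in \cite{AL}. Asymptotic results for versions of the sampler were then proved in \cite{AJDM,FMP,SFM}, under minorization rather than curvature assumptions. Poisson's equation already appears there. Adaptive algorithms whose kernels all contract a Wasserstein distance, and which adapt increasingly rarely, are studied in \cite{HLRR,HR}. In the present setting only the limiting kernels are assumed to contract.

The use of Poisson's equation to prove Hoeffding inequalities is due to Glynn and Ormoneit \cite{GO}, and was carried over to the Wasserstein setting in \cite{SS}. Lipschitz solutions under our contraction hypothesis are constructed in \cite{Ho}. The work closest to our Section \ref{SecConc} is that of Johndrow and Mattingly \cite{JM}, who analyze an approximate chain through the Poisson equation of the \emph{exact} kernel. We borrow this idea. For other Wasserstein perturbation bounds, see \cite{RS}.

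\subsection{Our Contribution}
We add a large constant to the solution of Poisson's equation and insert the resulting positive function $h$ into the multiplicative martingale of Donsker and Varadhan \cite{DV}. This controls bias, fluctuation and perturbation error in a single estimate (Theorem \ref{ThmConc}). The estimate holds for arbitrary random kernels, and involves only their \emph{average} distance from the limit.

Consequently, early steps taken with a poor kernel do no harm, and the induction over levels reduces to the convergence of Ces\`aro means. We do not need the coupling lemmas of \cite{PS}, its induction on exponential moments, its splitting of time into residue classes, its metric entropy bound or its recursively defined burn-in times. The outside results we use are Kantorovich--Rubinstein duality, the Arzel\`a--Ascoli theorem and Skorokhod's representation theorem.

The statement in \cite{PS} needs one correction. Its comparison of kernels, \cite[Lemma 4.17]{PS}, leaves out the accept-reject step, and can hold only if the acceptance probability is almost everywhere continuous. We list this condition as item (7) of Assumption \ref{Ass}. It is automatic for tempered densities with the energy windows favoured in \cite{PS} (Remark \ref{RemSeven}). It cannot be omitted, because the statement without it is false (Proposition \ref{PropCounter}). With this correction, we obtain both conclusions of \cite[Theorem 7]{PS} for all starting points and with no loss in the constants.

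\subsection{Paper Guide}
Section \ref{SecPrel} fixes notation. Section \ref{SecConc} proves the concentration inequality, and Section \ref{SecEE} deduces the main theorem from it. Section \ref{SecDisc} lists two open questions. The Appendix is not used in the proof. It contains the counterexample, and also corrects the auxiliary inequality \cite[Theorem 1]{PS}.

\section{Preliminaries}\label{SecPrel}
\subsection{Notation}
Let $(\Omega,d)$ be a Polish space. We write $\mu(f)=\int f\,d\mu$ and $Kf(x)=\int f(y)K(x,dy)$. The Lipschitz constant of $f$ is $\|f\|_\lip$, and its oscillation is $\sup f-\inf f$. We use the Wasserstein distance in its dual form, and the distance that it induces on kernels:
\[
W_d(\mu,\nu)=\sup_{\|f\|_\lip\le1}|\mu(f)-\nu(f)|,\qquad
D(K,K')=\sup_{x\in\Omega}W_d\big(K(x,\cdot),K'(x,\cdot)\big).
\]
When $\Omega$ is compact, $W_d$ metrizes weak convergence.

\subsection{Curvature}
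For a kernel $K$, put
\[
\|K\|=\sup_{x\ne y}\frac{W_d(K(x,\cdot),K(y,\cdot))}{d(x,y)}=\sup_{\|f\|_\lip\le1}\|Kf\|_\lip .
\]
The \emph{curvature} of $K$ is $1-\|K\|$. We consider kernels that satisfy
\begin{equation}\label{EqCurv}
\|K\|\le\mathcal C,\qquad \|K^k\|\le1-\alpha
\end{equation}
for some $\mathcal C<\infty$, some integer $k\ge1$ and some $0<\alpha\le1$. Throughout,
\[
\tau=\frac k\alpha,\qquad L=\frac{1+\mathcal C+\dots+\mathcal C^{k-1}}{\alpha}.
\]

\section{Concentration for Perturbed Markov Chains via Curvature}\label{SecConc}
\subsection{Concentration inequality for random kernels}
Suppose that $\Omega$ has diameter at most $1$. Let $K$ satisfy \eqref{EqCurv} and have invariant distribution $\pi$. Let $\{X_n\}$ be adapted to a filtration $\{\mathcal F_n\}$, with
\[
\P(X_{n+1}\in\cdot\mid\mathcal F_n)=K_n(X_n,\cdot)
\]
for some $\mathcal F_n$-measurable random kernels $K_n$. The process need not be Markov.

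\begin{thm}\label{ThmConc}
Fix an integer $s\ge1$ and $\rho>0$. Put $\theta=1+2\rho$ and $\bar\Delta=\frac1s\sum_{n=1}^sD(K_n,K)$. For every $1$-Lipschitz function $f$,
\begin{equation}\label{EqConc}
\P\Big(\Big|\frac1s\sum_{n=1}^sf(X_n)-\pi(f)\Big|>\rho+\theta L\bar\Delta\Big)\le2\theta\exp\Big(-\frac{s\rho^2}{\theta\tau}\Big).
\end{equation}
\end{thm}

\subsection{A preliminary result}
We recall the standard solution of Poisson's equation.

\begin{lemma}[Poisson's Equation]\label{LemPoisson}
Let $f$ be $1$-Lipschitz with $\pi(f)=0$. For every $c>0$ there is a function $h$ with
\[
h-Kh=f,\qquad c\le h\le c+\tau,\qquad\|h\|_\lip\le L.
\]
\end{lemma}
\begin{proof}
Write $n=\ell k+j$ with $0\le j<k$. The Lipschitz constant of $K^{\ell k}f$, and hence its oscillation, is at most $(1-\alpha)^\ell$. So $K^nf$ has oscillation at most $(1-\alpha)^\ell$ and Lipschitz constant at most $\mathcal C^j(1-\alpha)^\ell$. Since $\pi(K^nf)=0$, the series $g=\sum_{n\ge0}K^nf$ converges uniformly. Take $h=g-\inf g+c$.
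\end{proof}

\subsection{Proof of Theorem \ref{ThmConc}}
\begin{proof}
We may assume that $\pi(f)=0$. Then $b=\sup f$ lies in $[0,1]$, and $b-1\le f\le b$. Take $h$ from Lemma \ref{LemPoisson} with $c=\tau/(2\rho)$, and put $M=c+b\tau$. Both $h$ and $M$ lie in $[c,\theta c]$. Since $-b\tau\le h-M\le(1-b)\tau$, we have $f\cdot(h-M)\le b(1-b)\tau\le\tau/4$.

Let $\Delta_n=D(K_n,K)$, so that $h-K_nh\ge f-L\Delta_n$. The inequality $\log(1/u)\ge1-u$ gives
\begin{equation}\label{EqDrift}
M\log\frac h{K_nh}\ \ge\ \frac Mh\,(f-L\Delta_n)\ =\ f-\frac{f\cdot(h-M)}h-\frac MhL\Delta_n\ \ge\ f-\frac\rho2-\theta L\Delta_n .
\end{equation}
By successive conditioning, the product
\[
Z=\prod_{n=1}^s\frac{h(X_{n+1})}{K_nh(X_n)}=\frac{h(X_{s+1})}{h(X_1)}\prod_{n=1}^s\frac{h(X_n)}{K_nh(X_n)}
\]
has mean $1$. If $\frac1s\sum_{n=1}^sf(X_n)>\rho+\theta L\bar\Delta$, then \eqref{EqDrift} shows that
\[
Z\ \ge\ \theta^{-1}e^{s\rho/(2M)}\ \ge\ \theta^{-1}e^{s\rho^2/(\theta\tau)}.
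\]
Apply Markov's inequality, and repeat the argument with $-f$.
\end{proof}

\begin{remark}
The exponent in \cite[Theorem 7]{PS} is of order $1/\tau$, as in \eqref{EqConc}. Azuma's inequality for the additive martingale, whose increments are bounded by $\tau$, would give only $1/\tau^2$. For unperturbed chains, exponents of order the inverse mixing time are also known from blocking and coupling \cite{Pa}.
\end{remark}

\section{The Equi-Energy Sampler}\label{SecEE}
\subsection{The Algorithm}
We follow the setup of \cite{PS}. Let $\pi=\pi_0\propto e^{-V}$ and $\pi_1,\dots,\pi_{\mathcal K}$ be probability densities on $\Omega\subset\mathbb R^m$. They are positive, as the acceptance ratio below requires. Let $K^{(i)}_\MH$ be the Metropolis-Hastings kernel with target $\pi_i$ and a fixed reversible proposal $K_\MH$. Each energy $v$ is assigned an interval $H(v)$, and the \emph{energy ring} of $x$ is $R(x)=V^{-1}(H(V(x)))$.

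Fix $i<\mathcal K$ and a probability measure $F$. An \emph{equi-energy move fed by $F$} from the point $x$ draws $q$ from $F$ conditioned on $R(x)$, and accepts it with probability\footnote{This is the Metropolis-Hastings ratio. In the formula printed in \cite{PS} the two ring probabilities are interchanged. Our proof does not use the formula for the positive function $w_i$.}
\[
a_i(x,q)=\min\Big(1,\frac{w_i(q)}{w_i(x)}\Big),\qquad w_i(x)=\frac{\pi_i(x)}{\pi_{i+1}(x)\,\pi_{i+1}(R(x))}.
\]
If $q$ is rejected, or if $F(R(x))=0$, the process stays at $x$. The kernel $K^{(i)}[F]$ makes such a move with probability $p_{ee}\in(0,1)$, and otherwise takes a step from $K^{(i)}_\MH$.

Level $i$ of the sampler starts at time $T_b^{(i)}$, where $T_b^{(\mathcal K)}\le\dots\le T_b^{(0)}$. Let $F_t^{(i)}$ be the empirical measure of its states $X^{(i)}_n$, $T_b^{(i)}\le n\le t$. For $i<\mathcal K$, the kernel used at time $t$ and the \emph{limiting kernel} are
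\[
K_t^{(i)}=K^{(i)}\big[F_t^{(i+1)}\big],\qquad K^{(i)}_\infty=K^{(i)}[\pi_{i+1}].
\]
At the top level, $K_t^{(\mathcal K)}=K_\infty^{(\mathcal K)}=K_\MH^{(\mathcal K)}$. As in \cite{PS}, both components of $K_\infty^{(i)}$ are taken to be Metropolis-Hastings kernels with target $\pi_i$, so that $\pi_i$ is invariant for $K_\infty^{(i)}$.

\subsection{Notation and Conditioning}
When studying level $i$, we let $\mathcal F_t$ be generated by that level up to time $t$ and by the complete paths of all higher levels. Given $\mathcal F_t$, the law of $X^{(i)}_{t+1}$ is $K^{(i)}_t(X_t^{(i)},\cdot)$. This is the setting of Section \ref{SecConc}, and it allows both deterministic and random starting points. We write\footnote{As a supremum over $x$ of a jointly Borel function, $\Delta_t^{(i)}$ is measurable on the completed probability space.}
\[
\Delta_t^{(i)}=D(K_t^{(i)},K_\infty^{(i)}),\qquad\widehat\pi_{s,t}(f)=\frac1s\sum_{n=t+1}^{t+s}f(X_n^{(0)}).
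\]

\subsection{Convergence of Equi-Energy Samplers}
Items (1)--(6) below are the hypotheses of \cite[Theorem 7]{PS}. Item (7) is the correction described in the Introduction.

\begin{assumption}\label{Ass}
There are positive constants $N_1,N_2,N_3,\alpha,\mathcal C$ and an integer $k\ge1$ such that, at every level $i$:
\begin{enumerate}
\item $\Omega\subset\mathbb R^m$ is compact, with diameter at most $1$ in the Euclidean metric $d$.
\item Every set $V^{-1}(H(v))$ is a union of at most $N_1$ balls or rectangles.
\item The density $\pi_i$ is at most $N_2$.
\item The curvature of $(K_\infty^{(i)})^k$ exceeds $\alpha$.
\item $\|K_\infty^{(i)}\|\le\mathcal C$.
\item $\pi_i(R(x))\ge N_3$ for every $x$.
\item If $i<\mathcal K$, then for every $x$ the function $a_i(x,\cdot)$ is continuous at almost every point of $R(x)$.
\end{enumerate}
\end{assumption}

\begin{thm}\label{ThmMain}
Let Assumption \ref{Ass} hold. There is a sequence $e(n)\to0$ such that the following bounds hold for all burn-in times, all starting points and all $t\ge T_b^{(0)}$. For every $\epsilon>0$,
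\begin{equation}\label{EqMain1}
\P\big(D(K_t^{(0)},K_\infty^{(0)})>\epsilon\big)\le\frac1\epsilon\,e\big(t-T_b^{(0)}\big).
\end{equation}
For every $1$-Lipschitz function $f$, every $s\ge1$ and every $0<r\le\frac1{10}$,
\begin{equation}\label{EqMain2}
\P\big(|\widehat\pi_{s,t}(f)-\pi(f)|>r\big)\le2\exp\Big(-\frac{\alpha r^2s}{2k}\Big)+\frac{12L}r\,e\big(t-T_b^{(0)}\big).
\end{equation}
\end{thm}

\begin{remark}
Theorem 7 of \cite{PS} asks for times $T_b^{(i)}(\eta)$ and $t(\eta)\le\eta$ with two properties. First, the probability in \eqref{EqMain1} tends to $0$ as $\eta\to\infty$. Second, for each $0<r<\frac1{5(k+1)}$, the probability in \eqref{EqMain2} is at most
\[
2k\,e^{-\alpha r^2\lfloor s/2k\rfloor}+a_t,
\]
where $a_t$ does not depend on $s$ and $a_{t(\eta)}\to0$. Theorem \ref{ThmMain} gives both whenever $t(\eta)-T_b^{(0)}(\eta)\to\infty$. For example, one may start every level at time $0$ and take $t(\eta)=\lfloor\eta\rfloor$.
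\end{remark}

\subsection{A preliminary result}

\begin{lemma}[Continuity in the Feeding Measure]\label{LemCont}
Let Assumption \ref{Ass} hold and fix $i<\mathcal K$. If $W_d(F_n,\pi_{i+1})\to0$, then $D(K^{(i)}[F_n],K^{(i)}_\infty)\to0$.
\end{lemma}
\begin{proof}
Take any points $x_n$ and any $1$-Lipschitz functions $f_n$, normalized so that $f_n(x_n)=0$. Write $\nu=\pi_{i+1}$, $w=w_i$, $R_n=R(x_n)$ and $A_n=a_i(x_n,\cdot)$. The local moves cancel and rejected moves contribute $0$, so
\[
K^{(i)}[F_n]f_n(x_n)-K_\infty^{(i)}f_n(x_n)=p_{ee}\Big(\frac{F_n(\one_{R_n}A_nf_n)}{F_n(R_n)}-\frac{\nu(\one_{R_n}A_nf_n)}{\nu(R_n)}\Big),
\]
with $0/0=0$. We must show that this tends to $0$. By Skorokhod's theorem, there are $Y_n\sim F_n$ and $Y\sim\nu$ with $Y_n\to Y$ almost surely. The functions $f_n,\one_{R_n},A_n$ are bounded by $1$, and $\nu(R_n)\ge N_3$. It therefore suffices to show that
\[
f_n(Y_n)-f_n(Y),\qquad\one_{R_n}(Y_n)-\one_{R_n}(Y),\qquad\one_{R_n}(Y)\big(A_n(Y_n)-A_n(Y)\big)
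\]
tend to $0$ in probability.

The first is bounded by $d(Y_n,Y)$. If the second is nonzero and $d(Y_n,Y)\le\gamma\le1$, then $Y$ is within $\gamma$ of the boundary of one of the balls or rectangles forming $R_n$. This has probability at most $c_mN_1N_2\gamma$, where $c_m$ depends only on $m$, and $\gamma$ is arbitrary.

For the third, item (7) shows that for almost every $q$, all the functions $A_n$ with $q\in R_n$ are continuous at $q$. It is enough to check that they are equicontinuous there. If one of them is less than $1$ at $q$, it is a constant multiple of $w$ near $q$. Then $w$ is continuous at $q$, and we use the bound $|A_n(q')-A_n(q)|\le|\log w(q')-\log w(q)|$. Otherwise they all equal $1$ at $q$. Then $\liminf_{q'\to q}w(q')\ge c$, where $c=\sup\{w(x_n):q\in R_n\}\le w(q)$, and so $1\ge A_n(q')\ge\min(1,w(q')/c)\to1$ as $q'\to q$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}
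\begin{proof}
Let $e_i(n)\le1$ be the supremum of $\E\Delta_t^{(i)}$ over all burn-in times, all starting points and all $t\ge T_b^{(i)}+n$. We show by downward induction on $i$ that $e_i(n)\to0$. At the top level, $e_{\mathcal K}=0$.

Suppose that $e_{i+1}(n)\to0$. The limits in this paragraph are taken as $s=t-T_b^{(i+1)}+1\to\infty$, and are uniform in the burn-in times and starting points. Apply Theorem \ref{ThmConc} to the first $s$ states of level $i+1$. Since
\[
\E\bar\Delta\le\frac1s\sum_{n=0}^{s-1}e_{i+1}(n)\to0,
\]
we get $F_t^{(i+1)}(f)\to\pi_{i+1}(f)$ in probability for each $1$-Lipschitz $f$. By the Arzel\`a--Ascoli theorem, the $1$-Lipschitz functions vanishing at a given point have a finite $\gamma$-net in the supremum norm for every $\gamma>0$. Hence $W_d(F_t^{(i+1)},\pi_{i+1})\to0$ in probability, and Lemma \ref{LemCont} gives $\Delta_t^{(i)}\to0$ in probability. As $\Delta_t^{(i)}\le1$ and $s>t-T_b^{(i)}$, it follows that $e_i(n)\to0$.

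Put $e=e_0$. Then \eqref{EqMain1} is Markov's inequality. For \eqref{EqMain2}, apply Theorem \ref{ThmConc} to $X^{(0)}_{t+1},\dots,X^{(0)}_{t+s}$ with $\rho=0.9\,r$, so that $\theta\le1.2$. The probability $P$ on the left of \eqref{EqConc} satisfies
\[
P\le P^{3/4}\le2.4^{3/4}\exp\Big(-\frac34\cdot\frac{0.81}{1.2}\cdot\frac{r^2s}\tau\Big)\le2\exp\Big(-\frac{r^2s}{2\tau}\Big).
\]
Outside the event in \eqref{EqConc}, an error larger than $r$ requires $1.2\,L\bar\Delta>r/10$. By Markov's inequality, this has probability at most $12L\,e(t-T_b^{(0)})/r$.
\end{proof}

\begin{remark}[The role of item (7)]\label{RemSeven}
(a) \emph{The proof in \cite{PS} needs it.} Lemma 4.17 there claims that $K^{(i)}[F]$ is close to $K_\infty^{(i)}$ whenever the empirical measure $F$ is close to $\pi_{i+1}$. For $\phi=\one_{R(x)}a_i(x,\cdot)d(x,\cdot)$, this gives $F_n(\phi)\to\pi_{i+1}(\phi)$ for all empirical measures $F_n\to\pi_{i+1}$. By slightly moving the points of an independent sample, we can make $F_n(\phi)$ tend to the integral of either the upper or the lower semicontinuous envelope of $\phi$. The envelopes thus agree almost everywhere, which gives item (7).

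(b) \emph{It is often automatic.} Suppose that $H(v)=(v-\epsilon,v+\epsilon)$, as suggested in \cite{PS}, and that each $\pi_i$ is a continuous function of $V$, as in \cite{KZW}. By item (2), each set $S_v=V^{-1}(H(v))$ has a null boundary. The potential $V$ is continuous off the boundaries of the $S_v$ with $v$ rational. The function $v\mapsto\pi_{i+1}(S_v)$ has only countably many discontinuities, and each level set $\{V=v\}=S_v\setminus(S_{v-\epsilon}\cup S_{v+\epsilon})$ has a null boundary. So $w_i$ is continuous almost everywhere, and item (7) holds.
\end{remark}

\section{Discussion}\label{SecDisc}
We mention two questions that the argument leaves open.
\begin{enumerate}
\item Like the statement of \cite[Theorem 7]{PS}, Theorem \ref{ThmMain} gives no rate for the adaptation error $e(n)$. Theorem \ref{ThmConc} is explicit, so a rate would follow from a modulus of continuity in Lemma \ref{LemCont} and a bound on the size of the net. How does the best rate depend on the number of levels?
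\item Our martingale needs a solution of Poisson's equation that is bounded below. On a non-compact space, can a Lyapunov function take the place of the constant $c$?
\end{enumerate}

\section{Appendix}
\subsection{Item (7) cannot be omitted}

\begin{prop}\label{PropCounter}
There is a two-level sampler satisfying items \textup{(1)--(6)} of Assumption \ref{Ass}, and a starting point for its top level, such that $D(K_t^{(0)},K_\infty^{(0)})\ge p_{ee}/4$ almost surely for all burn-in times and all $t\ge T_b^{(0)}$.
\end{prop}
\begin{proof}
Let $\Omega=[-\frac12,\frac12]$. We construct a reversible kernel of positive curvature whose chain, started at $0$, never leaves a null set. We then alter the target density on that set. The construction superposes widely separated scales, in the manner of a Riesz product.

Call $g(x,y)$ \emph{admissible} if it is smooth, positive, symmetric and $1$-periodic in each variable, with $\int_\Omega g(x,y)\,dy=1$. We identify $g$ with the kernel $g(x,y)\,dy$. Call a kernel $Q$ \emph{$(n,\epsilon)$-trapping} if $Q^n(0,U)>1-\epsilon$ for some open $U\subset(-\frac12,\frac12)$ of measure less than $\epsilon$.

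For an odd integer $M$, we read $My$ modulo $1$ and put
\[
g_M(x,y)=g(Mx,My),\qquad\mathcal A_Mf(z)=\frac1M\sum_{|j|<M/2}f\Big(\frac{z+j}M\Big).
\]
Then $\int u(My)f(y)\,dy=\int u\,\mathcal A_Mf$ and $\|\mathcal A_Mf\|_\lip\le\|f\|_\lip/M$. Hence, for any probability density $u$ and admissible $g$,
\begin{equation}\label{EqScale}
\Big|\int u(My)f(y)\,dy-\int f\Big|\le\frac{\|f\|_\lip}M,\qquad\|g_M\|\le\|g\|.
\end{equation}

\emph{Step 1: for all $n\ge0$ and $0<\epsilon<1$ there is an admissible $(n,\epsilon)$-trapping $g$ with $\|g\|<\epsilon$.}
For $n=0$, take $g\equiv1$. Suppose that $g$ and $U$ work for $(n,\epsilon)$. Choose a smooth probability density $u$, supported near $0$, with $\int u(x)g^n(x,U)\,dx>1-\epsilon$. Fix a smooth $\beta:\mathbb R\to[0,1]$ supported in $(-\frac12,\frac12)$ with $\beta(0)=1$. For large odd $N$, put $M=N^4$ and
\begin{align*}
\phi(y)&=(1-\epsilon)\Big(\beta(N^3y)-\frac1N\sum_{j=1}^N\beta(N^3y-j)\Big),\\
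G(x,y)&=(1-\phi(x))(1-\phi(y))\,g_M(x,y)+\phi(x)\,u(My)+u(Mx)\,\phi(y).
\end{align*}
The function $\phi$ is supported in $|y|\le2N^{-2}$ and satisfies
\[
-\tfrac1N\le\phi\le1-\epsilon=\phi(0),\quad\int|\phi|\le2N^{-3},\quad|\phi'|\le N^3\|\beta'\|_\infty,\quad|y\phi'(y)|\le2\|\beta'\|_\infty .
\]
So $G$ is bounded uniformly in $N$, and $G\ge\epsilon^2\min g-2\|u\|_\infty/N>0$ for large $N$. The shifts $jN^{-3}$ are multiples of $1/M$, so $\mathcal A_M\phi=0$. Thus, if $Y\sim G(x,\cdot)$, then $MY$ has density
\[
(1-\phi(x))\,g(Mx,\cdot)+\phi(x)\,u .
\]
In particular, $G(x,\cdot)$ has mass $1$ and $G$ is admissible.

Let $\{X_j\}$ be the $G$-chain started at $0$. The density of $MX_1$ is at least $(1-\epsilon)u$. For $j\ge1$, the law of $MX_{j+1}$ is obtained from that of $MX_j$ by one step of $g$, up to a total variation error of at most $2\E|\phi(X_j)|=O(N^{-3})$. Hence $\P(MX_{n+1}\in U)\ge(1-\epsilon)^2-o(1)$. Since $y\mapsto My$ preserves Lebesgue measure, $G$ is $(n+1,2\epsilon)$-trapping for large $N$.

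To bound $\|G\|$, let $f$ be $1$-Lipschitz with $f(0)=0$. Then $|\int\phi f|\le4N^{-5}$, and $v=(1-\phi)f$ has Lipschitz constant at most $C_0=2+2\|\beta'\|_\infty$. We have
\[
(Gf)'(x)=(1-\phi(x))(g_Mv)'(x)+\phi'(x)\Big(\int u(My)f(y)\,dy-g_Mv(x)\Big)+Mu'(Mx)\int\phi f .
\]
By \eqref{EqScale}, the first term is at most $2C_0\epsilon$ in absolute value, and the large bracket is $O(N^{-4})$. So $\|G\|\le2C_0\epsilon+O(1/N)$. As $\epsilon$ is arbitrary and $C_0$ is absolute, the induction is complete.

\emph{Step 2: one kernel for all $n$ and $\epsilon$.}
Let $\mathcal Q$ be the closure, in the complete metric $D$, of the admissible kernels $h$ with $\|h\|<\frac12$. Each $Q\in\mathcal Q$ is reversible for Lebesgue measure and has $\|Q\|\le\frac12$. By truncating Fourier series, we see that those $h$ which are trigonometric polynomials are dense in $\mathcal Q$.

Take such an $h$, take $g$ from Step 1, and put $G(x,y)=h(x,y)g_M(x,y)$, with $M$ odd and larger than the degree of $h$. Then $\mathcal A_M[h(x,\cdot)]=1$. So $G$ is admissible, and $\{MX_j\}$ is a $g$-chain whenever $\{X_j\}$ is a $G$-chain. Thus $G$ inherits the trapping property of $g$. Applying \eqref{EqScale} to $h(x,\cdot)f$ and $\partial_xh(x,\cdot)f$ gives
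\[
D(G,h)\le C_h/M,\qquad\|G\|\le\|h\|+C_h\big(\|g\|+1/M\big),
\]
where $C_h$ depends only on $h$. Since $\|g\|$ and $1/M$ may be taken arbitrarily small, the $(n,\epsilon)$-trapping kernels are dense in $\mathcal Q$.

They also form an open set, because $D(Q^n,\tilde Q^n)\le nD(Q,\tilde Q)$ on $\mathcal Q$ and $\mu\mapsto\mu(U)$ is lower semicontinuous. By Baire's theorem, some $Q\in\mathcal Q$ is $(n,2^{-j})$-trapping for all $n$ and $j$. Each $Q^n(0,\cdot)$ is then singular, so all of them are carried by one Borel null set $B_0$.

\emph{Step 3: the sampler.}
Let $B=\{x:Q^n(x,B_0)>0\text{ for some }n\ge0\}$. This set contains $B_0$, and it is null because $Q$ preserves Lebesgue measure. Moreover, $Q(x,B)=0$ for $x\notin B$. Take
\[
\mathcal K=1,\qquad K_\MH=Q,\qquad\pi_1\equiv1,\qquad\pi_0=1-\tfrac12\one_B,\qquad V=-\log\pi_0,\qquad H\equiv[0,1].
\]
Every ring equals $\Omega$. Proposals from $Q$ or from $\pi_1$ almost surely do not decrease $\pi_0$, so they are accepted. Thus $K_\infty^{(1)}=Q$ and $K_\infty^{(0)}=(1-p_{ee})Q+p_{ee}\pi_1$, and items (1)--(6) hold with $k=1$ and $\alpha=\frac13$.

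Start level $1$ at $0$. Then $F_t^{(1)}(B)=1$ almost surely, so an equi-energy proposal from any $x\notin B$ is accepted with probability $\frac12$. Testing against $f(y)=y$ gives
\[
D(K_t^{(0)},K_\infty^{(0)})\ge\sup_{x\notin B}\frac{p_{ee}}2\big|x+F_t^{(1)}(f)\big|\ge\frac{p_{ee}}4.\qedhere
\]
\end{proof}

\subsection{Concentration for time-inhomogeneous Markov chains}
The proof in \cite{PS} rests on a different concentration inequality, \cite[Theorem 1]{PS}. We have not used it, but it is of independent interest and it also needs a correction.

Let $K$ have curvature $\kappa>0$ on a Polish space. Let $\{X_n\}$ be driven by deterministic kernels $K_0,\dots,K_{T-1}$ with $D(K_n,K)\le\delta$. Suppose that each $K_n(x,\cdot)$ has support of diameter at most $2\Sigma$, and gives variance at most $\kappa\mathcal V(x)$ to every $1$-Lipschitz function, where $\|\mathcal V\|_\lip\le\mathcal C_v$. Let $S=\frac1T\sum_{n=1}^Tf(X_n)$ with $\|f\|_\lip\le1$.

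\begin{prop}
If $X_0=x$ and $0<\lambda\le\kappa T\min(\frac1{4\mathcal C_v},\frac1{6\Sigma})$, then for all $r>0$,
\begin{equation}\label{EqAux}
\P\Big(|S-\E S|\ge r+\frac{4\delta}\kappa\Big)\le2\exp\Big(-\lambda r+\frac{4\lambda^2}{\kappa T^2}\sum_{n=0}^{T-1}\E\mathcal V(X_n)\Big).
\end{equation}
\end{prop}

For a random starting point, this holds conditionally on $X_0$. In \cite{PS} the bound is stated, for small $\delta$, without the term $4\delta/\kappa$. A term of this order is necessary. Take $\Omega=\{0,\delta\}$, let $K(x,\cdot)=K_0(x,\cdot)$ be uniform, and let $K_n$ be the identity for $n\ge1$. Then $\kappa=1$ and we may take $\mathcal V\equiv\delta^2/4$. For $f(y)=y$, we always have $|S-\E S|=\delta/2$. Yet for $r=\delta/2$ and the value $\lambda=T/36$ allowed in \cite{PS}, the right side of \eqref{EqAux} tends to $0$ as $T\to\infty$.

\begin{proof}
We run the backward recursion of Joulin and Ollivier \cite{JO} with the unperturbed kernel. Let $A=2\lambda/(\kappa T)$ and $\psi_T=0$, and define
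\[
\phi_n=\frac\lambda Tf+\psi_{n+1},\qquad\psi_n=K\phi_n+\kappa A^2\mathcal V\qquad(0\le n<T).
\]
Since $A\mathcal C_v\le\frac12$, backward induction gives $\|\phi_n\|_\lip\le\frac12\kappa A+(1-\kappa)A+\kappa A^2\mathcal C_v\le A$. The martingale differences $\xi_n=\phi_n(X_{n+1})-K_n\phi_n(X_n)$ therefore satisfy $|\xi_n|\le2\Sigma A\le1$, and have conditional variance at most $v_n=\kappa A^2\mathcal V(X_n)$. As $e^u\le1+u+u^2$ for $|u|\le1$, the sum $Y=\sum_{n<T}(\xi_n-v_n)$ satisfies $\E e^Y\le1$.

Replacing each $K_n$ by $K$ in the definition of $Y$ changes it by at most $TA\delta=2\lambda\delta/\kappa$, and the resulting sum telescopes to $\lambda S-\psi_0(x)$. Hence
\[
\lambda(S-\E S)\le Y-\E Y+\frac{4\lambda\delta}\kappa=Y+\sum_{n<T}\E v_n+\frac{4\lambda\delta}\kappa .
\]
Apply Markov's inequality to $e^Y$, and repeat with $-f$.
\end{proof}

\end{document}
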